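\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\Ob}{\mathscr{O}}
\newcommand{\LR}{\mathrm{L}^{\infty}_{\mathbb{R}}}
\newcommand{\LC}{\mathrm{L}^{\infty}_{\mathbb{C}}}
\newcommand{\LK}{\mathrm{L}^{\infty}_{\mathbb{K}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\re}{\Re e\,}
\newcommand{\im}{\Im m\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
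{\bf\LARGE A short proof of relative invisibility\\[6pt] in monomode waveguides}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}
\medskip

\noindent\textbf{Abstract.} We study a penetrable obstacle, described by a real index $\rho$, in an acoustic waveguide where a single mode propagates. Bera, Bonnet-Ben Dhia and Chesnel proved that, in the absence of trapped modes, $\rho$ can be deformed without changing the scattering matrix $\bS(\rho)$. Their proof extracts from $\bS$ three real equations, whose choice depends on the transmission coefficient, and analyses each choice separately. We give a shorter proof in which no such choice is made. We allow $\rho$ to be complex, solve the full matrix equation with the holomorphic implicit function theorem, and deduce from time reversal and uniqueness that the solution is real. The ontoness criteria of these authors then follow by linear algebra.

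\section{Introduction}

Let a waveguide $\Om$ with sound hard walls contain a bounded penetrable obstacle of real index $\rho_0$, so that the pressure solves $\Delta u+k^2(1+\rho_0)u=0$. When only one mode propagates, all that a distant observer can measure is the scattering matrix
\[
\bS(\rho_0)=\begin{pmatrix}R^+_0&T_0\\ T_0&R^-_0\end{pmatrix},
\]
made of two reflection coefficients and one transmission coefficient. The problem of \emph{relative invisibility} is to find another real index $\rho$, supported in a prescribed region, such that
\begin{equation}\label{Goal}
\bS(\rho)=\bS(\rho_0).
\end{equation}
Bera, Bonnet-Ben Dhia and Chesnel \cite[Theorem 4.19]{BBC} solved it for every $\rho_0$ without trapped modes. They showed that any small perturbation $\eps\mu_0$ which preserves $\bS$ at first order can be corrected, in a locally unique way, into an exact solution
\begin{equation}\label{Ansatz}
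\rho=\rho_0+\eps(\mu_0+\tau_1\mu_1+\tau_2\mu_2+\tau_3\mu_3),\qquad \tau\in\R^3,
\end{equation}
where $\mu_1,\mu_2,\mu_3$ are suitable fixed functions. Our aim is to prove this theorem more simply.

\medskip
The difficulty is that (\ref{Goal}) consists of six real equations which are tied together by the unitarity of $\bS$. The differential of $\bS$ is therefore not onto, and the implicit function theorem does not apply directly. The remedy in \cite{BBC} is to replace $\bS$ by a functional $F$ with values in $\R^3$. Three functionals are introduced, for the cases $\re T_0\ne0$, $T_0\ne0$ and $T_0=0$. For each of them one must show that the nonlinear equation $F(\rho)=F(\rho_0)$ implies (\ref{Goal}), and then that $dF(\rho_0)$ is onto, which is done by studying the real and imaginary parts of the total fields.

We keep all the equations and enlarge the set of unknowns instead. For complex $\rho$, the matrix $\bS(\rho)$ is still symmetric but need not be unitary. Then (\ref{Goal})--(\ref{Ansatz}) is a system of three holomorphic equations for $\tau\in\C^3$. It is non-degenerate because a complex quadratic form in two variables is a product of two linear forms. So it has a unique small solution $\tau$. By time reversal $\overline{\tau}$ is also a solution, and hence $\tau$ is real. The value of $T_0$ plays no role.

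\medskip
Perturbations of the type (\ref{Ansatz}) were used in \cite{BoNa,BLMN} to design non reflecting walls, in \cite{BoCN} for inclusions in free space and in \cite{ChHS} for impedance tomography. The lecture notes \cite{Ches} give an introduction to the subject. The only earlier proof of the above theorem that we know is that of \cite{BBC}, to which we owe two ingredients. One is the formula for $d\bS$. The other is the idea of combining the factorization of a quadratic form with unique continuation, which appears for real forms and real solutions in \cite[Lemma 4.1]{BBC}. Both are proved below in the form we need. The time reversal identity for complex indices is classical (see \cite{Most} for dimension one), and deducing reality from uniqueness is a standard device. Our contribution is to use them to remove the functionals $F$, together with the analysis attached to each of them. We rely on no result of \cite{BBC}. Apart from basic functional analysis and elliptic theory, we use only the unique continuation principle, which is also taken for granted there.

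\medskip
Section \ref{SecSetting} fixes the notation and records the version of the implicit function theorem that we use. Section \ref{SecS} deals with the scattering matrix of a complex index. The theorem is proved in \S\ref{ParLemma}--\ref{ParRel}. In \S\ref{ParF} we deduce from it the three monomode theorems of \cite{BBC} in their original form, as well as the ontoness criteria. We close with some comments on the multimode regime. Statement numbers for \cite{BBC} are those of the arXiv version.

\section{Setting}\label{SecSetting}

\subsection{The scattering problem}

Set $\Om=\{z=(x,y)\in\R\times(0;1)\}$ and fix $k\in(0;\pi)$. Let $\Ob\subset\Om$ be a non-empty bounded open set, and choose $\ell$ such that $\overline{\Ob}\subset\{|x|<\ell\}$. For $\K=\R$ or $\C$, we write $\LK$ for the space of $\K$-valued functions of $\mL^\infty(\Ob)$, extended by zero to $\Om$. Given $\rho\in\LC$, we consider the weak solutions, of class $\mH^1$ on bounded parts of $\Om$, of
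\begin{equation}\label{Pb}
\begin{array}{|rl}
\Delta u+k^2(1+\rho)u=0&\mbox{ in }\Om\\[3pt]
\partial_yu=0&\mbox{ on }\partial\Om.
\end{array}
\end{equation}
By interior regularity they belong to $\mH^2_{\mathrm{loc}}(\Om)$, so they are continuous in $\Om$. They obey the \emph{unique continuation principle} \cite[\S17.2]{Horm}: a solution of (\ref{Pb}) which vanishes on a non-empty open set vanishes in $\Om$. A \emph{trapped mode} is a non-zero solution in $\mL^2(\Om)$.

Set $\varphi_0=1$, $\lambda_0=-ik$ and, for $n\ge1$, $\varphi_n(y)=\sqrt2\cos(n\pi y)$, $\lambda_n=\sqrt{n^2\pi^2-k^2}>0$. We label the left end $x<-\ell$ by $j=1$ and the right end $x>\ell$ by $j=2$. A \emph{field} for $\rho$ is a solution of (\ref{Pb}) which, in each end, is the sum of a combination of $e^{\pm ikx}$ and of an $\mH^1$ function. By separation of variables, in the end $j$ it reads
\begin{equation}\label{Field}
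u=\frac{a_je^{-ik|x|}+b_je^{ik|x|}}{\sqrt{2k}}+\sum_{n\ge1}c_{j,n}\,e^{-\lambda_n(|x|-\ell)}\varphi_n(y).
\end{equation}
The vectors $a,b\in\C^2$ are its \emph{incoming} and \emph{outgoing amplitudes}. Trapped modes are the non-zero fields with $a=b=0$. When each $a\in\C^2$ is the incoming amplitude of exactly one field, the \emph{scattering matrix} is defined by
\[
b=\bS(\rho)\,a.
\]
We then denote by $u_1$, $u_2$ the fields with $a=(1,0)^\top$, $a=(0,1)^\top$ (called $u^+$, $u^-$ in \cite{BBC}), and we set $R^+=\bS_{11}$, $R^-=\bS_{22}$, $T=\bS_{21}$. Finally, $\Sym$ is the space of complex symmetric $2\times2$ matrices. It has complex dimension three.

\medskip
\noindent\emph{From now on, $\rho_0\in\LR$ is an index for which (\ref{Pb}) has no trapped mode.}

\subsection{The continuation step}

\begin{lemma}\label{LemIFT}
Let $\K=\R$ or $\C$, and let $F$ be a $\K$-analytic map from a neighbourhood of $\rho_0$ in $\LK$ to a $\K$-vector space $E$ of dimension $d$. Let $\mu_0,\dots,\mu_d\in\LK$ be such that $dF(\rho_0)(\mu_0)=0$ and $(dF(\rho_0)(\mu_j))_{j=1}^d$ is a basis of $E$. For every $r>0$ there is $\eps_0>0$ such that, for $\eps\in(0;\eps_0]$, the equation
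\[
F\Big(\rho_0+\eps\big(\mu_0+\sum_{j=1}^d\tau_j\mu_j\big)\Big)=F(\rho_0)
\]
has exactly one solution $\tau\in\K^d$ with $|\tau|\le r$. If $\mu_0\ne0$, then $\mu_0+\sum_j\tau_j\mu_j\ne0$.
\end{lemma}

\begin{proof}
Apply the implicit function theorem in $\K\times\K^d$ to $(\eps,\zeta)\mapsto F(\rho_0+\eps\mu_0+\sum_j\zeta_j\mu_j)-F(\rho_0)$. It gives $\delta>0$ such that, for small $\eps$, this map has exactly one zero $\zeta(\eps)$ with $|\zeta|<\delta$. We have $\zeta(0)=0$, and $\zeta'(0)=0$ because $dF(\rho_0)(\mu_0)=0$. Hence $|\zeta(\eps)|\le r\eps<\delta$ for small $\eps>0$, and $\tau=\zeta(\eps)/\eps$ is the only solution with $|\tau|\le r$. If $\mu_0+\sum_j\tau_j\mu_j=0$, applying $dF(\rho_0)$ gives $\tau=0$ and so $\mu_0=0$.
\end{proof}

\section{The scattering matrix and its differential for complex indices}\label{SecS}

We reduce (\ref{Pb}) to a bounded domain with the usual Dirichlet-to-Neumann conditions. Writing the result with a bilinear form gives at once the regularity, the symmetry and the differential of $\bS$.

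\begin{proposition}\label{PropS}
The matrix $\bS(\rho)$ is defined for all $\rho$ in an open ball $\mathscr{B}$ of $\LC$ centred at $\rho_0$. The map $\bS$ is holomorphic from $\mathscr{B}$ to $\Sym$ and, for $\rho\in\mathscr{B}$, $\mu\in\LC$,
\begin{align}
d\bS(\rho)(\mu)&=ik^2\Big(\int_{\Ob}\mu\,u_mu_n\,dz\Big)_{1\le m,n\le2},\label{Diff}\\[2pt]
\bS(\overline{\rho})&=\overline{\bS(\rho)}^{\,-1}.\label{Reversal}
\end{align}
\end{proposition}

\begin{proof}
Set $\Om_\ell=(-\ell;\ell)\times(0;1)$ and $\mH=\mH^1(\Om_\ell)$, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing of $\mH'$ with $\mH$. For $v\in\mH$, put $v_{j,n}=\int_0^1v((-1)^j\ell,y)\varphi_n(y)\,dy$. By the trace theorem, the formulas
\[
\langle A(\rho)u,v\rangle=\int_{\Om_\ell}\nabla u\cdot\nabla v-k^2(1+\rho)uv\,dz+\sum_{j=1}^2\sum_{n\ge0}\lambda_nu_{j,n}v_{j,n},\qquad
\langle g_j,v\rangle=\sqrt{2k}\,e^{-ik\ell}v_{j,0}
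\]
define a bounded symmetric operator $A(\rho):\mH\to\mH'$ and two elements $g_1,g_2\in\mH'$. At $|x|=\ell$, with $\partial_\nu=\partial/\partial|x|$, the expansion (\ref{Field}) satisfies
\[
(\partial_\nu u)_{j,n}+\lambda_nu_{j,n}=-i\sqrt{2k}\,e^{-ik\ell}a_j\,\delta_{n,0}.
\]
By Green's formula and (\ref{Field}), the restriction of a field to $\Om_\ell$ thus verifies
\begin{equation}\label{Var}
A(\rho)u=-i(a_1g_1+a_2g_2),\qquad\qquad b_j=\langle g_j,u\rangle-e^{-2ik\ell}a_j.
\end{equation}
Conversely, a solution $u\in\mH$ of the first equation extends to a unique field of incoming amplitude $a$: use (\ref{Field}) with these $b_j$ and with $c_{j,n}=u_{j,n}$, so that traces and normal derivatives match.

We have $\re\langle A(\rho_0)u,\overline{u}\rangle\ge\|u\|^2_{\mH}-C\|u\|^2_{\mL^2(\Om_\ell)}$. By the Lax--Milgram and Rellich theorems, $A(\rho_0)$ is Fredholm of index zero. If $A(\rho_0)u=0$, then
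\[
0=\im\langle A(\rho_0)u,\overline{u}\rangle=-k\,(|u_{1,0}|^2+|u_{2,0}|^2).
\]
So $u$ extends to a field with $a=b=0$, which vanishes as there is no trapped mode. Thus $A(\rho_0)$ is invertible. Since $A(\rho)$ is affine and continuous in $\rho$, the Neumann series shows that $A(\rho)^{-1}$ exists and is holomorphic in a ball $\mathscr{B}$ centred at $\rho_0$. In this ball, (\ref{Var}) gives $u_n=-iA(\rho)^{-1}g_n$ and
\[
\bS_{mn}(\rho)+e^{-2ik\ell}\delta_{m,n}=\langle g_m,u_n\rangle=i\langle A(\rho)u_m,u_n\rangle.
\]
Hence $\bS$ is holomorphic and symmetric. Let a dot denote the derivative in the direction $\mu$. From $A(\rho)u_n=-ig_n$ we get $\langle A(\rho)\dot u_n,v\rangle=k^2\int_\Ob\mu\,u_nv\,dz$. Since $\dot\bS_{mn}=\langle g_m,\dot u_n\rangle=i\langle A(\rho)\dot u_n,u_m\rangle$, this proves (\ref{Diff}).

Finally, if $u$ is a field for $\rho$ with amplitudes $(a,b)$, then $\overline{u}$ is a field for $\overline{\rho}\in\mathscr{B}$ with amplitudes $(\overline{b},\overline{a})$. So $\overline{a}=\bS(\overline{\rho})\,\overline{\bS(\rho)}\,\overline{a}$ for all $a\in\C^2$, which is (\ref{Reversal}).
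\end{proof}

\section{Invisibility in monomode regime}\label{SecMono}

We write $\bS_0=\bS(\rho_0)$ and $D=d\bS(\rho_0)$. As $\rho_0$ is real, (\ref{Reversal}) gives $\overline{\bS_0}^{\,-1}=\bS_0$.

\subsection{Ontoness of the differential}\label{ParLemma}

\begin{lemma}\label{LemOnto}
The map $D:\LC\to\Sym$ is onto.
\end{lemma}

\begin{proof}
Otherwise some non-zero complex linear form on $\Sym$ vanishes on the range of $D$. By (\ref{Diff}), there is then $(\alpha,\beta,\gamma)\in\C^3\setminus\{0\}$ such that $\alpha u_1^2+\beta u_1u_2+\gamma u_2^2=0$ in $\Ob$. Factorizing this quadratic form over $\C$, we get $vw=0$ in $\Ob$, where $v$ and $w$ are non-trivial linear combinations of $u_1$, $u_2$. These two fields have non-zero incoming amplitudes, so by unique continuation neither vanishes on a non-empty open set. In particular $v\ne0$ at some point of $\Ob$. But then $w=0$ near this point, a contradiction.
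\end{proof}

This lemma also determines what real perturbations can achieve at first order.

\begin{proposition}\label{PropRange}
The real vector space $\mathscr{V}:=D(\LR)$ has dimension three, and each of its bases is a basis of $\Sym$ over $\C$. Moreover,
\begin{equation}\label{Range}
\mathscr{V}=\{X\in\Sym\mid\overline{\bS_0}\,X+\overline{X}\,\bS_0=0\}.
\end{equation}
\end{proposition}

\begin{proof}
Call $\mathscr{W}$ the right-hand side of (\ref{Range}). By (\ref{Reversal}), $\overline{\bS(\rho)}\,\bS(\rho)=\mathrm{Id}$ for real $\rho\in\mathscr{B}$, and differentiating gives $\mathscr{V}\subset\mathscr{W}$. If $X$ and $iX$ both lie in $\mathscr{W}$, then $\overline{\bS_0}X=0$ and so $X=0$. Thus $\mathscr{W}\cap i\mathscr{W}=\{0\}$, whereas $\mathscr{V}+i\mathscr{V}=\Sym$ by Lemma \ref{LemOnto}. It follows that $\dim\mathscr{W}\le3\le\dim\mathscr{V}$. Therefore $\mathscr{V}=\mathscr{W}$ and $\Sym=\mathscr{V}\oplus i\mathscr{V}$.
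\end{proof}

\subsection{Relative invisibility}\label{ParRel}

We can now prove the main result. Functions $\mu_0,\dots,\mu_3$ as in the statement always exist, since $\mathscr{V}$ has dimension three and $\LR$ has infinite dimension.

\begin{theorem}\label{Main}
Let $0<k<\pi$ and let $\rho_0\in\LR$ have no trapped mode. Let $\mu_0,\dots,\mu_3\in\LR$ be such that $\mu_0\ne0$, $D\mu_0=0$ and $D\mu_1,D\mu_2,D\mu_3$ are linearly independent over $\R$. For every $r>0$ there is $\eps_0>0$ such that, for $\eps\in(0;\eps_0]$, exactly one $\tau\in\R^3$ with $|\tau|\le r$ satisfies
\begin{equation}\label{MainEq}
\bS\Big(\rho_0+\eps\big(\mu_0+\sum_{j=1}^3\tau_j\mu_j\big)\Big)=\bS(\rho_0).
\end{equation}
The index obtained in this way is different from $\rho_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{PropRange}, $(D\mu_1,D\mu_2,D\mu_3)$ is a basis of $\Sym$ over $\C$. We apply Lemma \ref{LemIFT} with $\K=\C$ and $F=\bS$. For small $\eps>0$, equation (\ref{MainEq}) has exactly one solution $\tau\in\C^3$ with $|\tau|\le r$, and the corresponding index $\rho\in\mathscr{B}$ is different from $\rho_0$. Since $\rho_0$, $\eps$ and the $\mu_j$ are real, the index corresponding to $\overline{\tau}$ is $\overline{\rho}$. By (\ref{Reversal}),
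\[
\bS(\overline{\rho})=\overline{\bS(\rho)}^{\,-1}=\overline{\bS_0}^{\,-1}=\bS_0.
\]
So $\overline{\tau}$ solves (\ref{MainEq}) too, and uniqueness gives $\tau=\overline{\tau}$.
\end{proof}

\begin{remark}
The new index is real and lies in $\mathscr{B}$, so it has no trapped mode. It can therefore serve as the starting point of the next step of the continuation method.
\end{remark}

\subsection{Real functionals and invisibility in reflection}\label{ParF}

The results of \cite{BBC} are stated in terms of the following functionals of $\rho\in\LR\cap\mathscr{B}$:
\[
\begin{array}{lcl}
F_0&=&(\re R^+,\ \im R^+),\\[4pt]
F_1&=&(\re R^+,\ \im R^+,\ \im T),\\[4pt]
F_2&=&\big(\im(\overline{R_0^+}R^++\overline{T_0}\,T),\ \re(\overline{T_0}R^++\overline{R_0^-}\,T),\ \im(\overline{T_0}R^++\overline{R_0^-}\,T)\big),\\[4pt]
F_3&=&\big(\im(\overline{R_0^+}R^+),\ \im(\overline{R_0^-}R^-),\ \im(\kappa T)\big).
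\end{array}
\]
Here $R^\pm_0$, $T_0$ are the entries of $\bS_0$ and $\kappa$ is a square root of $\overline{R_0^+R_0^-}$. These functionals were not needed above, but their properties can be read off from (\ref{Range}). The next statement gathers Propositions 4.2, 4.9, 4.15 and 4.18 of \cite{BBC}.

\begin{proposition}\label{PropF}
Each of $dF_0(\rho_0)$, $dF_2(\rho_0)$ is onto if and only if $T_0\ne0$. The map $dF_1(\rho_0)$ is onto if and only if $\re T_0\ne0$. If $T_0=0$, then $dF_3(\rho_0)$ is onto.
\end{proposition}

\begin{proof}
We have $F_j=L_j\circ\bS$ with $L_j$ linear over $\R$, so the range of $dF_j(\rho_0)$ is $L_j(\mathscr{V})$. For $j\ge1$, ontoness thus means that $L_j$ is injective on $\mathscr{V}$. By (\ref{Range}), the matrix $X=\left(\begin{smallmatrix}p&t\\t&q\end{smallmatrix}\right)$ lies in $\mathscr{V}$ if and only if
\begin{equation}\label{Entries}
\re(\overline{R_0^+}p+\overline{T_0}\,t)=0,\qquad\re(\overline{R_0^-}q+\overline{T_0}\,t)=0,\qquad\overline{R_0^+}\,t+R_0^-\,\overline{t}+T_0\,\overline{p}+\overline{T_0}\,q=0.
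\end{equation}

\noindent$\star$ Suppose that $T_0\ne0$. The third equation determines $q$ from $(p,t)$. As $\dim\mathscr{V}=3$, the map $X\mapsto(p,t)$ identifies $\mathscr{V}$ with the real hyperplane of $\C^2$ given by the first equation. On this hyperplane $p$ is arbitrary, so $dF_0(\rho_0)$ is onto. The kernel of $L_1$ on it consists of the pairs $(0,t)$ with $t\in\R$ and $t\,\re T_0=0$, and is trivial exactly when $\re T_0\ne0$. Lastly, $L_2X=0$ and the first equation together say that $\overline{\bS_0}\,(p,t)^\top=0$, which forces $p=t=0$.

\smallskip
\noindent$\star$ Suppose that $T_0=0$. Then $|R_0^\pm|=|\kappa|=1$. After multiplication of the third equation by $\overline{\kappa R_0^-}$, the system (\ref{Entries}) becomes $\re(\overline{R_0^+}p)=\re(\overline{R_0^-}q)=\re(\kappa t)=0$. Hence $L_3$ is injective on $\mathscr{V}$. Besides, $p$ stays in a real line and $(p,t)$ in a real plane. So $dF_0(\rho_0)$ has rank at most one, and $dF_1(\rho_0)$, $dF_2(\rho_0)$ have rank at most two.
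\end{proof}

\begin{corollary}\label{Cor}
Let $0<k<\pi$ and let $\rho_0\in\LR$ have no trapped mode.

\smallskip
\noindent i) Take $F=F_1$ with $\re T_0\ne0$, or $F=F_2$ with $T_0\ne0$, or $F=F_3$ with $T_0=0$. There exist $\mu_1,\mu_2,\mu_3\in\LR$ such that $dF(\rho_0):\mathrm{span}(\mu_1,\mu_2,\mu_3)\to\R^3$ is bijective. For any such functions and any non-zero $\mu_0\in\ker dF(\rho_0)$, the conclusions of Theorem \ref{Main} hold.

\smallskip
\noindent ii) Suppose that $R_0^+=0$. There exist $\mu_1,\mu_2\in\LR$ such that $dF_0(\rho_0):\mathrm{span}(\mu_1,\mu_2)\to\R^2$ is bijective. For any such functions, any non-zero $\mu_0\in\ker dF_0(\rho_0)$, any $r>0$ and all sufficiently small $\eps>0$, exactly one $\tau\in\R^2$ with $|\tau|\le r$ satisfies $R^+(\rho_0+\eps(\mu_0+\tau_1\mu_1+\tau_2\mu_2))=0$.
\end{corollary}

\begin{proof}
In \textit{i)}, Proposition \ref{PropF} shows that $dF(\rho_0)$ is the composition of $D:\LR\to\mathscr{V}$ with an isomorphism from $\mathscr{V}$ to $\R^3$. The conditions on $\mu_0,\dots,\mu_3$ are thus exactly those of Theorem \ref{Main}. In \textit{ii)}, we have $T_0\ne0$ because $\bS_0$ is invertible. So $dF_0(\rho_0)$ is onto and Lemma \ref{LemIFT} applies with $\K=\R$.
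\end{proof}

\begin{remark}
Item i) is Theorem 4.19 of \cite{BBC}. Its special case $R_0^\pm=0$, $T_0=1$ (invisibility in reflection and transmission) is Theorem 4.11 there, and item ii) is Theorem 4.6.
\end{remark}

\section{Concluding remarks}

In the proof of Theorem \ref{Main}, the monomode assumption matters only for the factorization in Lemma \ref{LemOnto}. Indeed, let $(N-1)\pi<k<N\pi$ and set $\beta_n=\sqrt{k^2-n^2\pi^2}$ for $n<N$. The proof of Proposition \ref{PropS} carries over to the $2N$ fields $u_1,\dots,u_{2N}$, provided that for $n<N$ one takes $\lambda_n=-i\beta_n$ and uses the forms $v\mapsto\sqrt{2\beta_n}\,e^{-i\beta_n\ell}v_{j,n}$ in place of the $g_j$. By (\ref{Diff}), $D$ is onto the complex symmetric matrices if and only if the products $u_mu_n$, $m\le n$, are linearly independent over $\C$ in $\Ob$. Under this condition, the proofs of Proposition \ref{PropRange} and Theorem \ref{Main} apply with $3$ replaced by $N(2N+1)$. Thus the choice of a functional for relative invisibility in multimode regime, a question left open in \cite{BBC}, can be bypassed as well. However, quadratic forms in more than two variables do not factorize in general, and our argument does not decide whether these products are independent for every $\rho_0$ when $N\ge2$.

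\end{document}
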